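\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[top=1.4in, bottom=1.1in, left=1.3in, right=1.3in]{geometry}

\title{A short proof of the co-degree bound for the random greedy $F$-free hypergraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{abstract}\noindent
Let $F$ be a strictly $k$-balanced $k$-uniform hypergraph with at least $|F|-k+1$ hyperedges, two of which share $k-1$ vertices. K\"uhn, Osthus and Taylor proved that the random greedy $F$-free process on $n$ vertices asymptotically almost surely ends with maximum co-degree $\tilde{O}(n^{1-(|F|-k)/(e(F)-1)})$. We give a short proof of their theorem, with a smaller logarithmic factor. The only result we quote is Janson's inequality. The main step deletes whole clusters of overlapping copies of $F$ from a binomial random hypergraph and compares the probabilities of the hypergraphs before and after the deletion.
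\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Let $F$ be a fixed $k$-uniform hypergraph, with $|F|$ vertices and $e(F)$ hyperedges. The \emph{random greedy $F$-free process} is defined as follows. The hyperedges of the complete $k$-uniform hypergraph $K_n^k$ on $[n]$ receive independent uniform birthtimes in $[0,1]$. They are examined in order of birth, and each one is accepted unless it forms a copy of $F$ with hyperedges accepted earlier. We write $R_{n,1}$ for the hypergraph of all accepted hyperedges. An event holds \emph{a.a.s.}\ if its probability tends to one as $n\to\infty$.

We call $F$ \emph{strictly $k$-balanced} if $|F|\geq k+1$ and every subgraph $J\subsetneq F$ with $|J|\geq k+1$ satisfies
$$\frac{e(J)-1}{|J|-k}<\frac{e(F)-1}{|F|-k}.$$
The \emph{maximum co-degree} $\Delta_{k-1}(H)$ of a hypergraph $H$ is the largest number of hyperedges of $H$ having $k-1$ vertices in common.

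For graphs, the process was studied by Erd\H{o}s, Suen and Winkler~\cite{ESW} when $F=K_3$, and by Bollob\'as and Riordan~\cite{BR} when $F$ is $C_4$ or $K_4$. For strictly $2$-balanced $F$, Osthus and Taraz~\cite{OT} proved that a.a.s.\ all degrees in $R_{n,1}$ are $O(n^{1-(|F|-2)/(e(F)-1)}(\log n)^{1/(\Delta(F)-1)})$. Bohman and Keevash~\cite{BK} obtained a lower bound of the same form with logarithmic exponent $1/(e(F)-1)$. A recent preprint of He~\cite{He} presents a matching upper bound for graphs, by a much longer argument which builds on the differential equation analysis in~\cite{BK}.

For hypergraphs, Bohman, Mubayi and Picollelli~\cite{BMP} treated an analogue of the triangle, and Bennett and Bohman~\cite{BB} gave a general lower bound. The general upper bound is due to K\"uhn, Osthus and Taylor~\cite{KOT}. The purpose of this note is to give a simpler proof of it, in the following form.

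\begin{theorem}\label{thm:main}
Let $k\geq 2$, and let $F$ be a strictly $k$-balanced $k$-uniform hypergraph with $v$ vertices and $h\geq v-k+1$ hyperedges such that $d:=\Delta_{k-1}(F)\geq 2$. Then for some constant $c$, a.a.s.
\begin{equation}\label{eq:main}
\Delta_{k-1}(R_{n,1})<c\,n^{1-\frac{v-k}{h-1}}(\log n)^{\frac{2}{d-1}-\frac{1}{h-1}}.
\end{equation}
Consequently, a.a.s.\ $e(R_{n,1})$ is at most $n^{k-1}$ times the right-hand side of~\eqref{eq:main}.
\end{theorem}

Theorem~1.1 of~\cite{KOT} has the same hypotheses and has $3/(d-1)$ in place of $2/(d-1)$, so it follows at once. In Section~\ref{sec:better}, which is not needed for Theorem~\ref{thm:main}, we lower the logarithmic exponent further to $1/(d-1)$. This extends the bound of Osthus and Taraz to all $k$.

\subsection{An open question}
Under the hypotheses of Theorem~\ref{thm:main}, can the logarithmic exponent be taken to be $1/(h-1)$ when $k\geq 3$? This is the exponent in the lower bound of~\cite{BB}. Our argument does not reach it, as it makes no use of the hyperedges born after the first copies of $F$ become common.

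\subsection{Sketch of the argument}
The hyperedges born by time $p$ form the binomial random hypergraph $H_{n,p}$. We begin with the reduction used in~\cite{OT,KOT}. A hyperedge of $H_{n,p}$ which lies in no copy of $F$ in $H_{n,p}$ is certainly accepted. Suppose that a $(k-1)$-set $V$ has a set $T$ of $t$ neighbours in $R_{n,1}$. Consider the configurations $\alpha$ which form a copy of $F$ together with $d$ of the hyperedges joining $V$ to $T$. Each such $\alpha$ in $H_{n,p}$ must share a hyperedge with a copy of $F$ in $H_{n,p}$. We have to show that this is unlikely enough for a union bound over $V$ and $T$.

In~\cite{KOT} this is done by packing many disjoint configurations into $H_{n,p}$ and counting how many of them are destroyed. That requires a lower tail bound for packings, the upper tail bound of Erd\H{o}s and Tetali~\cite{ET}, and estimates for the independence number and maximum degree of an auxiliary graph. Guo and Warnke~\cite{GW} also count destroyed edges by means of packings, in a related result for graphs.

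We need none of these steps. We grow a configuration by attaching copies of $F$ for as long as possible, delete the resulting cluster, and repeat. Since no cluster can be grown further, the clusters are automatically disjoint, and at the end no configuration is left. If $\mu$ is the expected number of configurations, then by Janson's inequality this end state has probability $e^{-\Omega(\mu)}$. Every cluster contains a copy of $F$, which makes clusters much rarer than configurations. As a result, summing over all ways to put them back costs only a factor $e^{O(\eps\mu)}$, where $\eps$ is as small as we like. The estimate which gives this also shows that all clusters are small.

Besides the reduction, we take from~\cite{KOT} the choice of $p$ and the way strict balance is used to bound overlaps. Lemma~\ref{lem:clusters} is a variant of their Lemma~3.1. Growing clusters one copy at a time is also familiar from lower bounds on Ramsey thresholds, see R\"odl and Ruci\'nski~\cite{RR} and Nenadov and Steger~\cite{NS}. The summation over disjoint families in Lemma~\ref{lem:delete} is in the spirit of~\cite{ET}.

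Section~\ref{sec:tools} contains the two probabilistic tools, and Section~\ref{sec:proof} contains the proof.

\section{Tools}\label{sec:tools}
We identify each subgraph of $K_n^k$ with its set of hyperedges. In particular, unions, differences and disjointness always refer to hyperedges. We use Janson's inequality~\cite{J} in the following form, which combines Theorems~8.1.1 and~8.1.2 of~\cite{AS}.

\begin{theorem}\label{thm:janson}
Let $(\alpha_i)_{i\in I}$ be a finite non-empty family of non-empty subgraphs of $K_n^k$, with repetitions allowed. Let
$$\mu:=\sum_{i\in I}p^{e(\alpha_i)}\qquad\text{and}\qquad \overline{\Delta}:=\sum_{(i,j):\,\alpha_i\cap\alpha_j\neq\emptyset}p^{e(\alpha_i\cup\alpha_j)},$$
where the second sum includes the pairs with $i=j$. Then the probability that $H_{n,p}$ contains no $\alpha_i$ is at most $\exp(-\mu^2/(2\overline{\Delta}))$.
\end{theorem}

The second tool bounds the cost of a deletion.

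\begin{lemma}\label{lem:delete}
Let $0<p\leq 1/2$, and let $\cC$ and $\cD$ be families of subgraphs of $K_n^k$. The probability that $H_{n,p}$ contains some pairwise disjoint members of $\cC$ (possibly none) whose deletion leaves a member of $\cD$ is at most
$$\pr[H_{n,p}\in\cD]\cdot\exp\Big(\sum_{C\in\cC}(2p)^{e(C)}\Big).$$
\end{lemma}

\begin{proof}
Fix $Z\subseteq K_n^k$. The map $H\mapsto H\setminus Z$ is injective on the hypergraphs $H\supseteq Z$, and the outcome $H$ is $(p/(1-p))^{e(Z)}$ times as likely as the outcome $H\setminus Z$. Hence
$$\pr[Z\subseteq H_{n,p}\text{ and }H_{n,p}\setminus Z\in\cD]\leq(2p)^{e(Z)}\,\pr[H_{n,p}\in\cD].$$
Sum this over all unions $Z$ of pairwise disjoint members of $\cC$. The factors $(2p)^{e(Z)}$ add up to at most $\prod_{C\in\cC}(1+(2p)^{e(C)})$, and $1+x\leq e^x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Basic parameters}
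Let $K:=v!+1$. Choose $\eps>0$ sufficiently small in terms of $F$, then $\gamma>0$ sufficiently small, and then $c_1$ sufficiently large. We assume throughout that $n$ is large. Set
$$p:=\gamma\,(n^{v-k}\log n)^{-\frac{1}{h-1}},\qquad t:=\big\lceil c_1np(\log n)^{\frac{2}{d-1}}\big\rceil,\qquad \ell:=\lceil\log n\rceil.$$
It suffices to prove that a.a.s.\ $\Delta_{k-1}(R_{n,1})<t$, as this gives~\eqref{eq:main} with $c=c_1\gamma$. Since $h-1\geq v-k$ and $h\geq d$, we have $t\to\infty$. If $h=d$, then all hyperedges of $F$ contain a common $(k-1)$-set, and so $\Delta_{k-1}(R_{n,1})<d<t$. We may therefore assume that $h>d$.

By strict balance, there is a constant $\delta>0$ such that every $J\subsetneq F$ with $|J|\geq k+1$ satisfies
\begin{equation}\label{eq:balance}
n^{v-|J|}p^{h-e(J)}\leq n^{v-|J|-(h-e(J))\frac{v-k}{h-1}}=n^{(e(J)-1)\frac{v-k}{h-1}-(|J|-k)}\leq n^{-\delta}.
\end{equation}
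The notation $\tilde{O}$ hides a factor bounded by a fixed power of $\log n$.

\subsection{Growing clusters}
We say that a copy $F'$ of $F$ in $K_n^k$ \emph{extends} $C\subseteq K_n^k$ if $F'\cap C\neq\emptyset$ and $F'\not\subseteq C$. For $G\subseteq K_n^k$, define $\cC_0(G):=\{G\}$ and
$$\cC_{j+1}(G):=\{C\cup F': C\in\cC_j(G)\text{ and }F'\text{ extends }C\}.$$
Thus $\cC_j(G)$ consists of the \emph{clusters} which can be grown from $G$ in $j$ steps.

\begin{lemma}\label{lem:clusters}
If $e(G)\leq h$ and $0\leq j\leq\ell$, then $\sum_{C\in\cC_j(G)}(2p)^{e(C\setminus G)}\leq\eps^j$.
\end{lemma}

\begin{proof}
A cluster grown in fewer than $\ell$ steps has at most $h\ell$ hyperedges. So by induction on $j$, it is enough to show that $\sum_{F'}(2p)^{e(F'\setminus C)}\leq\eps$ whenever $e(C)\leq h\ell$, where the sum is over all $F'$ extending $C$.

At most $e(C)\,h\,k!\,n^{v-k}$ copies $F'$ share exactly one hyperedge with $C$. For any other $F'$ in the sum, the shared hyperedges form a copy of some $J\subsetneq F$ with $|J|\geq k+1$ and no isolated vertices. As the hyperedges of $C$ cover at most $kh\ell$ vertices, each $J$ accounts for at most $(kh\ell)^{|J|}n^{v-|J|}$ copies. By~\eqref{eq:balance} and the choice of $p$, the sum is therefore at most
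\begin{align}
&e(C)\,h\,k!\,n^{v-k}(2p)^{h-1}+\sum_J(kh\ell)^{|J|}n^{v-|J|}(2p)^{h-e(J)}\label{eq:step}\\
&\qquad\leq 2h^2k!\,(2\gamma)^{h-1}+\tilde{O}(n^{-\delta})\leq\eps.\nonumber
\end{align}
This proves the lemma.
\end{proof}

Let $\cA$ be the event that $H_{n,p}$ contains no member of $\cC_\ell(G)$ for any $G$ with $1\leq e(G)\leq h$. There are at most $n^{kh}$ such $G$, so Lemma~\ref{lem:clusters} gives
\begin{equation}\label{eq:A}
\pr[\cA^c]\leq n^{kh}\eps^{\ell}=o(1).
\end{equation}

\subsection{Configurations on a fixed set}
Choose a set $U=\{u_1,\dots,u_{k-1}\}\subseteq V(F)$ which lies in $d$ hyperedges of $F$, and let $N$ be the set of the $d$ vertices $y$ with $U\cup\{y\}\in E(F)$. Let $\hat F$ consist of the other $h-d$ hyperedges of $F$.

Fix a sequence $V=(x_1,\dots,x_{k-1})$ of distinct vertices in $[n]$ and a set $T$ of $t$ further vertices. Let $\Phi$ be the set of injections $\phi:V(F)\to[n]$ such that $\phi(u_i)=x_i$ for all $i$ and $\phi(N)\subseteq T$. The \emph{configurations} are the hypergraphs $\alpha_\phi:=\phi(\hat F)$ for $\phi\in\Phi$. Let $\cD$ be the family of subgraphs of $K_n^k$ containing no configuration, and let $\mu:=|\Phi|p^{h-d}$. Then
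\begin{equation}\label{eq:mu}
\mu\geq 2^{-v}t^dn^{v-k+1-d}p^{h-d}=2^{-v}t\Big(\frac{t}{np}\Big)^{d-1}n^{v-k}p^{h-1}\geq 2^{-v}c_1^{d-1}\gamma^{h-1}t\log n\geq 8Kt\log n,
\end{equation}
where the last step uses $d\geq 2$.

\begin{lemma}\label{lem:none}
We have $\pr[H_{n,p}\in\cD]\leq e^{-\mu/(2K)}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:janson} it suffices to show that $\overline{\Delta}\leq K\mu$. So we fix $\phi\in\Phi$ and show that $\sum_\psi p^{e(\alpha_\psi\setminus\alpha_\phi)}\leq K$, where $\psi$ ranges over the members of $\Phi$ with $\alpha_\psi\cap\alpha_\phi\neq\emptyset$.

Group the maps $\psi$ according to the set $S$ of vertices which $\psi$ sends into $\phi(V(F))$. This set contains $U$ and a hyperedge of $\hat F$, so $|S|\geq k+1$. The maps with $S=V(F)$ contribute at most $v!$. Now fix $S\neq V(F)$ and let $i:=|N\setminus S|$. There are at most $v^vt^in^{v-|S|-i}$ choices for $\psi$. Exactly $h-e(F[S])-i$ hyperedges of $\hat F$ are not contained in $S$, and $\psi$ maps all of these outside $\alpha_\phi$. So by~\eqref{eq:balance}, the contribution of $S$ is at most
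$$v^v\Big(\frac{t}{np}\Big)^{i}n^{v-|S|}p^{h-e(F[S])}=\tilde{O}(n^{-\delta}).$$
The total is at most $v!+o(1)\leq K$.
\end{proof}

Let $\cB(V,T)$ be the event that every configuration contained in $H_{n,p}$ shares a hyperedge with a copy of $F$ in $H_{n,p}$.

\begin{lemma}\label{lem:key}
We have $\pr[\cA\cap\cB(V,T)]\leq n^{-2t}$.
\end{lemma}

\begin{proof}
Let $\cC$ be the union of the families $\cC_j(\alpha_\phi)$ over all $\phi\in\Phi$ and $1\leq j<\ell$. By Lemma~\ref{lem:clusters},
\begin{equation}\label{eq:weight}
\sum_{C\in\cC}(2p)^{e(C)}\leq|\Phi|(2p)^{h-d}\sum_{j\geq1}\eps^j\leq 2^{h+1}\eps\mu\leq\frac{\mu}{4K}.
\end{equation}

Suppose that $\cA$ and $\cB(V,T)$ hold. Call $C\subseteq H_{n,p}$ \emph{closed} if no copy of $F$ in $H_{n,p}$ extends it. Take a maximal collection of pairwise disjoint closed members of $\cC$, and let $Z$ be its union. Then each copy of $F$ in $H_{n,p}$ either lies in $Z$ or is disjoint from~$Z$.

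We claim that $H_{n,p}\setminus Z\in\cD$. If not, start with some $\alpha_\phi\subseteq H_{n,p}\setminus Z$, and keep extending it by copies of $F$ in $H_{n,p}$ until it is closed. At least one step is taken, since $\cB(V,T)$ holds and $e(\alpha_\phi)<h$. Fewer than $\ell$ steps are taken, since $\cA$ holds. By induction, each copy we add has a hyperedge outside $Z$ and so is disjoint from $Z$. We thus obtain a closed member of $\cC$ which is disjoint from $Z$, contradicting maximality.

The claim allows us to apply Lemma~\ref{lem:delete}. Together with Lemma~\ref{lem:none}, \eqref{eq:weight} and~\eqref{eq:mu}, it gives
\[
\pr[\cA\cap\cB(V,T)]\leq e^{-\mu/(2K)}e^{\mu/(4K)}\leq n^{-2t}.\qedhere
\]
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Delta_{k-1}(R_{n,1})\geq t$. Then there are $V$ and $T$ as above such that $\{x_1,\dots,x_{k-1},y\}\in R_{n,1}$ for all $y\in T$. As $R_{n,1}$ is $F$-free, it contains no $\alpha_\phi$. So every $\alpha_\phi\subseteq H_{n,p}$ has a rejected hyperedge. This hyperedge forms a copy of $F$ with hyperedges born before it, and that copy lies in $H_{n,p}$. Hence $\cB(V,T)$ holds. There are at most $n^{k-1+t}$ choices for $(V,T)$, so \eqref{eq:A} and Lemma~\ref{lem:key} give
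\[
\pr[\Delta_{k-1}(R_{n,1})\geq t]\leq\pr[\cA^c]+n^{k-1+t}n^{-2t}=o(1).\qedhere
\]
\end{proof}

\subsection{A smaller logarithmic factor}\label{sec:better}
Finally, we show that~\eqref{eq:main} also holds with logarithmic exponent $1/(d-1)$. For this we take
$$p:=\gamma n^{-\frac{v-k}{h-1}}\qquad\text{and}\qquad t:=\big\lceil c_1np(\log n)^{\frac{1}{d-1}}\big\rceil.$$
We still have $t\to\infty$, and \eqref{eq:balance}, \eqref{eq:mu} and Lemma~\ref{lem:none} remain valid. We only need to remove the factor $e(C)$ from the first term of~\eqref{eq:step}, which we do by growing clusters in breadth-first order.

Fix an ordering of $E(K_n^k)$. Keep the hyperedges of a growing cluster in a list, which begins with those of $G$ and to which the new hyperedges of each step are appended (in both cases in the fixed order). Redefine $\cC_j(G)$ to allow only those sequences of $j$ steps for which there are positions $a_1\leq\dots\leq a_j$ such that the $i$th copy of $F$ contains the $a_i$th hyperedge of the list as it stands before step $i$. If $e(G)\leq h$, then $a_j\leq hj$, so there are at most $2^{(h+1)j}$ choices for the positions. Once they are fixed, the bound~\eqref{eq:step} for a single step becomes
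$$h\,k!\,n^{v-k}(2p)^{h-1}+\tilde{O}(n^{-\delta})\leq 2^{-(h+1)}\eps.$$
So Lemma~\ref{lem:clusters} and~\eqref{eq:A} still hold.

In the proof of Lemma~\ref{lem:key}, always extend by a copy containing the earliest possible hyperedge of the list. The resulting positions never decrease, because once all copies of $F$ in $H_{n,p}$ through a hyperedge lie in the cluster, this remains true. The rest of the proof is unchanged.

\end{document}
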